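\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{qn}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\newtheorem*{prevA}{Previous results for Euclidean spaces and tori}
\newtheorem*{prevB}{Previous results for waveguides}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\lea}{\lessapprox}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On Carleson's problem for the Schr\"odinger equation on waveguides: The sharp exponent when the torus dominates}
\author{Claude}
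\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1980, Carleson asked for which $s$ every solution of the free Schr\"odinger equation with datum in $H^s$ converges to that datum almost everywhere as $t\to0$. The critical exponent is now known on $\R^d$, and on $\T^d$ for $d\ge2$. On a general waveguide $\R^n\times\T^m$, the sufficient condition in the literature is $s>(n+m)/(n+m+2)$. We prove that the critical exponent on $\R^n\times\T^m$ is exactly
\[
\frac{m}{m+2}
\]
whenever $m>2n$ and $(m-2n)(m-2n+1)\ge n(m+n)$. This covers $\R\times\T^m$ for all $m\ge4$, and all pairs with $m\ge5n-1$. In these cases the Euclidean factor costs no regularity. For every other waveguide we show that the critical exponent is strictly smaller than $(n+m)/(n+m+2)$. The proof combines decoupling with a bound for the overlap of transversal wave packets which wind around the torus.
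\end{abstract}

\noindent{\small 2020 {\it Mathematics Subject Classification}\/: Primary 42B25, 35Q41; Secondary 42B37, 11L07.}

\noindent{\small{\it Keywords and phrases}\/: Schr\"odinger maximal function, waveguide, decoupling, multilinear Kakeya inequality}

\section{Introduction}
\subsection{Background}
Let $\T=\R/\Z$, let $M=\R^n\times\T^m$ and put $d=n+m$. When $n,m\ge1$, the manifold $M$ is called a waveguide. Our subject is the limit
\begin{equation}\label{conv}
\lim_{t\to0}e^{it\Delta}f(z)=f(z)\quad\text{for almost every }z\in M.
\end{equation}
Write $s_c(M)$ for the infimum of the numbers $s$ such that \eqref{conv} holds for all $f\in H^s(M)$. Carleson's problem is to determine $s_c(M)$. If one of the two factors is absent, the answer is known in every case except the circle.

\begin{prevA}\leavevmode
\begin{itemize}
\item The line: $s_c(\R)=1/4$, by Carleson \cite{Carleson} and Dahlberg--Kenig \cite{DK}.
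\item Higher dimensions: $s_c(\R^d)=d/(2d+2)$, by Bourgain \cite{Bourgain}, Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ}.
\item Upper bound on tori: $s_c(\T^d)\le d/(d+2)$, by Moyua--Vega \cite{MV}, Wang--Zhang \cite{WZ} and Compaan--Luc\`a--Staffilani \cite{CLS}.
\item Lower bound on tori: if $d\ge2$ and $s<d/(d+2)$, then \eqref{conv} fails for some $f\in H^s(\T^d)$. This is due to Cen--Gao--Zhang \cite{CGZ} and Gottlieb Fenves--Tan \cite{FT}. For the endpoint, see \cite{End}.
\end{itemize}
\end{prevA}

When both factors are present, the known bounds are far apart.

\begin{prevB}\leavevmode
\begin{itemize}
\item Bhimani--Choudhary \cite{BC}: $d/(2d+2)\le s_c(M)\le d/(d+2)$. The upper bound also appears in \cite{Prod}.
\item Manna--Tiwari \cite{MT}: $s_c(\R\times\T)\le8/17$. They also prove a sharp maximal estimate on $\R\times\T$ for frequencies of size $N$ and times $t<1/N$.
\end{itemize}
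\end{prevB}

The bound $d/(d+2)$ comes from Strichartz estimates, and it treats all $d$ directions as if they were periodic. On the other side, the examples of \cite{CGZ,FT} give $s_c(M)\ge m/(m+2)$ for $m\ge2$, and they make no use of the Euclidean directions. None of the papers above determines $s_c(M)$ for a waveguide.

\subsection{Results in this paper}
The gap between these two bounds is the content of the following question.

\begin{qn}
What is $s_c(\R^n\times\T^m)$? In particular, when is it equal to $s_c(\T^m)$?
\end{qn}

Let $\mathbb B$ be the unit ball of $\R^n$. By density and translation invariance, \eqref{conv} holds on $H^s(M)$ as soon as
\begin{equation}\label{max}
\Big\|\sup_{|t|\le1}|e^{it\Delta}f|\Big\|_{L^2(\mathbb B\times\T^m)}\le C_s\|f\|_{H^s(M)}.
\end{equation}
We answer the question when the torus has sufficiently many of the dimensions.

\begin{theorem}[Main theorem I]\label{Main1}
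Let $n\ge1$ and suppose that
\begin{equation}\label{dim}
m>2n,\qquad (m-2n)(m-2n+1)\ge n(m+n).
\end{equation}
Then \eqref{max} holds for every $s>m/(m+2)$, and
\[
s_c(\R^n\times\T^m)=\frac{m}{m+2}.
\]
\end{theorem}

The second inequality in \eqref{dim} can be rewritten as $m(m-5n+1)+3n^2-2n\ge0$. This gives the following cases.

\begin{corollary}
The critical exponent equals $m/(m+2)$ on $\R\times\T^m$ for $m\ge4$, on $\R^2\times\T^m$ for $m\ge8$, and on $\R^n\times\T^m$ for $m\ge5n-1$.
\end{corollary}

Without \eqref{dim} we do not find the critical exponent. Part of the argument still applies, and it shows that the Strichartz exponent $d/(d+2)$ is never sharp on a waveguide.

\begin{theorem}[Main theorem II]\label{Main2}
Let $n,m\ge1$ and $d=n+m$. Then \eqref{max} holds for every
\[
s>\frac{d(d+1)}{(d+1)(d+2)+n}.
\]
\end{theorem}

For example, $1/2\le s_c(\R\times\T^2)\le4/7$ and $3/5\le s_c(\R\times\T^3)\le20/31$. Neither theorem says anything about the endpoint value of $s$.

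\begin{remark}
Here is the idea behind Theorem \ref{Main1}. After localising and rescaling, time has unit length, the torus has a large side $r$, and the Euclidean variable lies in a cube of side $\ell$, where $\ell$ is at most about $r$. The usual argument through $L^{2+4/m}$ then loses a factor $\ell^{n/(m+2)}$. A single wave packet shows that the $L^{2+4/m}$ estimate itself cannot be improved. However, one packet is much too low to matter for the maximal function, and a high value needs packets with many velocities. If these velocities lie near a plane of small dimension, then a stronger decoupling inequality is available. If they do not, then the packets overlap only for a small proportion of the time, however often they wind around the torus. We collect this gain at the frequency scale where the amplitude first passes a threshold, and decoupling carries it to all larger scales.
\end{remark}

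\begin{remark}
The broad--narrow alternative is due to Bourgain and Guth \cite{BG}. It was combined with lower dimensional decoupling for Carleson's problem in \cite{DZ}. Lemma \ref{refined} is a weighted form of the refined decoupling theorem in \cite{GIOW}; compare \cite{CIW}. Cutting a function by amplitude at each frequency scale is akin to the pruning in \cite{GMW}. The localisation in time is in the spirit of \cite{Lee}, and the dyadic decomposition of $TT^*$ is as in \cite{KT}. The Euclidean and periodic frequencies are also treated separately in \cite{MT}. The new step is Lemma \ref{key}, together with its use through Lemma \ref{two}.
\end{remark}

\section{Notation}\label{notation}
\begin{itemize}
\item Variables: $z=(x,y)$ and $\zeta=(\xi,\eta)$ lie in $\R^n\times\R^m$, and $P=(z,t)$. We write $e(x)=e^{2\pi ix}$.
\item $M_r$: the manifold $\R^n\times(\R/r\Z)^m$ with Lebesgue measure, where $r\ge1$ is real. Functions on $M_r$ are identified with functions on $\R^d$ which are periodic in $y$. Convolutions are taken over $\R^d$ or $\R^{d+1}$. Integrals and norms of functions of $P$ are taken over $M_r\times\R$ unless a domain is shown.
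\item Spectrum: the support of the Fourier transform, as a tempered distribution.
\item $S(t)$: the Fourier multiplier $e(t|\zeta|^2)$. It differs from $e^{it\Delta}$ by a linear change of time.
\item $p_j$: the exponent $2+4/j$. Thus $1/2-1/p_j=1/(j+2)$. We abbreviate $p=p_m$.
\item $\eps,K,N$: the number $\eps>0$ is small, the integer $K$ is large in terms of $\eps,n,m$, and $N$ is large in terms of $K$.
\item Children: the $K^d$ cubes of side $w/K$ which partition a half-open cube of side $w$ in $\R^d$.
\item Asymptotic symbols: the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $n,m,\eps$, but not on $K$ or $N$. Further dependence is shown by a subscript. We write $A\lea B$ if $A\lesssim_K N^{C\eps}B$, with $C$ depending only on $n,m$.
\end{itemize}

\section{Preliminary}\label{pre}
\subsection{Decoupling}
Let $\tau\subset\R^d$ be a cube with centre $c$ and side $w$. Define
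\begin{align*}
\Theta_\tau&=\{(\zeta,\nu)\in\R^{d+1}:\ |\zeta-c|_\infty\le w,\ |\nu-2c\cdot\zeta+|c|^2|\le2dw^2\},\\
\rho_\tau(z,t)&=1+K^{-2}\big(w|z+2tc|+w^2|t|\big).
\end{align*}
The function $\rho_\tau$ is even, and $\rho_\tau(P+P')\le\rho_\tau(P)\rho_\tau(P')$. Let $\iota_\tau,\widetilde\omega_\tau,\omega_\tau$ be the multiples of
\[
1_{\{\rho_\tau\le2\}},\qquad\rho_\tau^{-10d},\qquad\rho_\tau^{-40d}
\]
which have integral one over $\R^{d+1}$. Note that $\iota_\tau\lesssim\omega_\tau$.

Let $\varphi_\tau$ be a Schwartz function such that $\widehat\varphi_\tau$ is supported in $\Theta_\tau$ and equals one near the concentric box $\frac12\Theta_\tau$. We obtain all $\widehat\varphi_\tau$ from one bump function by affine changes of variables. Then $\int_{\R^{d+1}}|\varphi_\tau|\rho_\tau^{8d}\lesssim1$, and $|\varphi_{\tau'}|\lesssim_K\widetilde\omega_\tau$ for each child $\tau'$ of $\tau$.

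A positive function $h$ on $M_r\times\R$ is called \emph{$\tau$-slow} if $h(P+P')\lesssim\rho_\tau(P')^{8d}h(P)$ for all $P,P'$. Since $d\ge2$, for such $h$ and all $F\ge0$ we have
\begin{equation}\label{slow}
h*|\varphi_\tau|\lesssim h,\qquad h*\omega\asymp h,\qquad\int(F*\omega)h\asymp\int Fh\qquad(\omega=\iota_\tau,\widetilde\omega_\tau,\omega_\tau).
\end{equation}

We use the theorem of Bourgain and Demeter \cite{BD} in the following form. Suppose that the functions $F_i$ on $\R^{j+1}$ have spectra within $O(K^{-2})$ of the paraboloid, above boundedly overlapping cubes of side $O(K^{-1})$ in a bounded subset of $\R^j$. Then $\|\sum F_i\|^2\lesssim K^\eps\sum\|F_i\|^2$ in $L^{p_j}(\R^{j+1})$. The next lemma is a well-known consequence.

\begin{lemma}[Decoupling near a plane]\label{dec}
Let $1\le j\le d$. Consider children $\tau'$ of $\tau$ whose centres lie within $O(w/K)$ of one affine $j$-plane. Let $F_{\tau'}$ be bounded functions with spectra in $\Theta_{\tau'}$. Then, at every point,
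\begin{equation}\label{localdec}
\Big(\Big|\sum_{\tau'}F_{\tau'}\Big|^{p_j}*\omega_\tau\Big)^{2/p_j}\lesssim K^\eps\sum_{\tau'}\big(|F_{\tau'}|^{p_j}*\omega_\tau\big)^{2/p_j}.
\end{equation}
If the $F_{\tau'}$ are functions on $M_r\times\R$, then also
\begin{equation}\label{globaldec}
\Big\|\sum_{\tau'}F_{\tau'}\Big\|_{p_j}^2\lesssim K^\eps\sum_{\tau'}\|F_{\tau'}\|_{p_j}^2.
\end{equation}
\end{lemma}

\begin{proof}
By parabolic rescaling we may take $c=0$ and $w=1$. We first check \eqref{globaldec} with norms over $\R^{d+1}$. A Galilean transformation and a rotation move the plane to $\R^j\times\{0\}$. Freeze the last $d-j$ space variables. On the spectra, the last $d-j$ frequency variables contribute $O(K^{-2})$ to $|\zeta|^2$. Hence the Bourgain--Demeter theorem applies on every slice, and we integrate using Minkowski's inequality.

Now multiply each $F_{\tau'}$ by a translate of a Schwartz function which has spectrum in a ball of radius $K^{-2}$ about the origin and modulus at least one on $\{\rho_\tau\le2\}$. This gives \eqref{localdec} with $\iota_\tau$ in place of $\omega_\tau$ on the left. Raise this to the power $p_j/2$ and convolve with $\omega_\tau$. Since $\iota_\tau*\omega_\tau\asymp\omega_\tau\asymp\omega_\tau*\omega_\tau$, Minkowski's inequality gives \eqref{localdec}. Integrating over $M_r\times\R$ in the same way gives \eqref{globaldec}.
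\end{proof}

\subsection{Transversal directions}
We need the multilinear Kakeya inequality of Bennett, Carbery and Tao \cite{BCT}; see also \cite{CV}.

\begin{theorem}[Multilinear Kakeya]\label{MK}
Let $2\le J\le d+1$ and $\upsilon>0$. Let $\mathcal T_1,\dots,\mathcal T_J$ be families of tubes of radius one in $\R^{d+1}$. Suppose that $|e_1\wedge\dots\wedge e_J|\ge\upsilon$ whenever each $e_i$ is the unit direction of a tube in $\mathcal T_i$. Then, for all weights $c_T\ge0$ and every cube $Q$ of side $r\ge1$,
\[
\int_Q\prod_{i=1}^J\Big(\sum_{T\in\mathcal T_i}c_T1_T\Big)^{1/(J-1)}\lesssim_\upsilon r^\eps\prod_{i=1}^J\Big(\sum_{T\in\mathcal T_i}c_T\Big)^{1/(J-1)}.
\]
\end{theorem}

Let $1\le k<d$. We call children $\tau_0,\dots,\tau_{k+1}$ of a cube of side $w$ \emph{transversal} if
\[
|(\zeta_1-\zeta_0)\wedge\dots\wedge(\zeta_{k+1}-\zeta_0)|\ge(w/K)^{k+1}\quad\text{for all }\zeta_i\in\tau_i.
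\]

\begin{lemma}\label{alt}
Either a family of children contains $k+2$ transversal members, or all its centres lie within $C_dw/K$ of one affine $k$-plane.
\end{lemma}

\begin{proof}
Pick any centre $c_0$. For $i=1,\dots,k+1$, pick a centre $c_i$ whose distance $h_i$ from the affine span of $c_0,\dots,c_{i-1}$ is largest. Then $h_1\ge\dots\ge h_{k+1}$. If $h_{k+1}\le C_dw/K$, the second alternative holds. Otherwise, write the vectors $c_i-c_0$ as columns in their Gram--Schmidt basis. The resulting matrix is $\operatorname{diag}(h_i)$ times a unipotent triangular matrix with entries in $[-1,1]$. Its least singular value is therefore $\gtrsim h_{k+1}$. If $C_d$ is large, the least singular value remains at least $w/K$ when the points move inside their cubes.
\end{proof}

\subsection{A standard exponential sum}
Van der Corput's second derivative test \cite[Theorem 2.2]{GK} bounds a sum of $e(\phi(j))$ over at most $H$ consecutive integers by $O(H|\phi''|^{1/2}+|\phi''|^{-1/2})$, when $\phi$ is a real quadratic polynomial. Hence, for $r\ge1$, an interval $J$ of length at most $w$ with $w\ge1$, and all real $y$ and $t\ne0$,
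\begin{equation}\label{vdc}
\Big|\frac1r\sum_{\eta\in J\cap r^{-1}\Z}e(y\eta+t\eta^2)\Big|\lesssim\frac wr|t|^{1/2}+|t|^{-1/2}.
\end{equation}

\section{Proofs of Theorems \ref{Main1}, \ref{Main2}}\label{Proof}
Until Section \ref{final} we work with a rescaled problem. Fix real numbers $r,R,\ell$ with
\begin{equation}\label{param}
1\le r\le N,\qquad R=N/r,\qquad1\le\ell\le\min\{R,N^\eps r\}.
\end{equation}
Let $f\in L^2(M_r)$ have spectrum in $\Omega=[-2\ell,2\ell]^n\times[-R,R]^m$. Let $I\subset[0,4]$ be a unit interval and let $Q\subset\R^n$ be a cube of side $\ell$. We wish to estimate
\[
\mathcal M(f)=\Big\|\sup_{t\in I}|S(t)f|\Big\|_{L^2(Q\times(\R/r\Z)^m)}.
\]

\subsection{Cubes and weights}
Fix a Schwartz function $\phi$ on $\R$ with integral one and spectrum in $[-1,1]$. Let $\psi_I$ be the convolution of $N^\eps\phi(N^\eps t)$ with the indicator function of the $1/4$-neighbourhood of $I$. Then $\psi_I$ has spectrum in $[-N^\eps,N^\eps]$, and $|\psi_I|\ge1/2$ on $I$. For every $A$,
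\begin{equation}\label{psi}
|\psi_I(t)|\lesssim_A(1+|t|)^{-A},\qquad|\psi_I(t)|\lesssim_AN^{-A}\ \text{ if }\dist(t,I)\ge1/3.
\end{equation}

Let $w_1,w_0,w_*$ be the least powers of $K$ which are at least $5N^\eps$, $5N^\eps r$ and $N^2$, respectively. Let $\tau_*$ be the half-open cube of side $w_*$ with the same lowest corner as $\Omega$. Pass to children repeatedly until the side is one. From now on, $\tau$ denotes a cube obtained in this way which meets $\Omega$. We use $\theta$ for such cubes of side one and $\sigma$ for those of side $w_0$. If $\tau$ has side at least $5\ell$, then its projection to $\R^n$ contains $[-2\ell,2\ell]^n$. In particular,
\begin{equation}\label{plane}
\text{every $\tau$ of side at least $5\ell$ meets the $m$-plane }\{\xi=0\}.
\end{equation}
There are $O(\log N/\log K)$ generations. As $K$ is large, a loss of $O(K^{C\eps})$ in each generation gives a total loss which is $\lea1$.

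Define $f_\tau$ by $\widehat f_\tau=1_\tau\widehat f$, and put
\[
U_\tau(z,t)=\psi_I(t)S(t)f_\tau(z),\qquad U=U_{\tau_*}.
\]
If $\tau$ has side at least $w_1$, then $U_\tau$ has spectrum in $\frac12\Theta_\tau$, so that $U_\tau=U_\tau*\varphi_\tau$. For $\tau$ of side at least $w_0$, put
\begin{equation}\label{mu}
\mu_\tau^2=\sum_{\sigma\subset\tau}\big(\|U_\sigma\|_\infty^2+\|f_\sigma\|_2^2\big),\qquad\mu=\mu_I(f)=\mu_{\tau_*}.
\end{equation}
Our bounds for $\mathcal M(f)$ will be in terms of $\mu$. The sup norms in \eqref{mu} can be large, and they will be removed by duality in Lemma \ref{two}.

Finally, let $W(z)=(1+|z|)^{-d-1}$, let $c_\theta$ be the centre of $\theta$, and define
\[
g_\theta(z,t)=(1+|t|)^{-2}\,(|f_\theta|^2*W)(z+2tc_\theta),\qquad g_\tau=\sum_{\theta\subset\tau}g_\theta,\qquad g=g_{\tau_*}.
\]
While $f$ is fixed we ignore the cubes with $f_\tau=0$, so that all these weights are positive.

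\begin{lemma}\label{weights}
The weights have the following properties.
\begin{enumerate}[(i)]
\item $\int g_\tau+\sup g_\tau\lesssim\|f_\tau\|_2^2$.
\item $g_\tau(z',t)\asymp g_\tau(z,t)$ if $|z-z'|\le1$. If $\tau'\subset\tau$ and $\tau$ has side $w\ge K^2$, then
\[
g_{\tau'}(P+P')\lesssim\rho_\tau(P')^{d+3}g_{\tau'}(P).
\]
\item $|U_\theta|^2\lesssim g_\theta$, and $\int_{|z'-z|\le1}|U_\tau(z',t)|^2\,dz'\lesssim g_\tau(z,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $W$ is integrable and its periodisation is bounded uniformly for $r\ge1$.

For (ii), use $W(z+z')\le(1+|z'|)^{d+1}W(z)$ and the similar inequality for $(1+|t|)^{-2}$. If $c$ is the centre of $\tau$ and $\theta\subset\tau$, then
\[
|z'+2t'c_\theta|+|t'|\lesssim|z'+2t'c|+w|t'|\le\rho_\tau(z',t').
\]

For (iii), let $\chi$ be a smooth bump equal to one near $[-1/2,1/2]^d$. Integration by parts gives $|\int\chi(\zeta)e(z\cdot\zeta+t|\zeta|^2)\,d\zeta|\lesssim(1+|t|)^{d+1}W(z)$. By Galilean invariance,
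\[
|S(t)f_\theta(z)|\lesssim(1+|t|)^{d+1}(|f_\theta|*W)(z+2tc_\theta).
\]
The first claim now follows from the Cauchy--Schwarz inequality and \eqref{psi}. Next, let $\Phi$ be a Schwartz function on $\R^d$ with spectrum in the unit ball and with $|\Phi|\ge1$ on the unit ball. The functions $U_\theta(\cdot,t)\Phi(\cdot-z)$ have boundedly overlapping spectra. So the second claim follows from the first by Plancherel's theorem.
\end{proof}

We have $3(d+3)\le8d$. Hence (ii) shows that a product of powers of the weights $g_{\tau'}$ with $\tau'\subset\tau$, or of minima of these weights, is $\tau$-slow if the absolute values of the exponents add up to at most $3$. This covers every use of \eqref{slow} below.

\begin{lemma}[Refined decoupling]\label{refined}
If $\tau$ has side at least $w_1$, then
\[
\int|U_\tau|^{p_d}g_\tau^{-2/d}\lea\|f_\tau\|_2^2.
\]
\end{lemma}

\begin{proof}
If the side is $w_1$, then $|U_\tau|^2\lea g_\tau$ by the Cauchy--Schwarz inequality, and we use Lemma \ref{weights}(i). For a larger cube, put $\beta_{\tau'}=(|U_{\tau'}|^{p_d}*\omega_\tau)^{1/p_d}$ for each child $\tau'$. H\"older's inequality gives
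\[
\Big(\sum_{\tau'}\beta_{\tau'}^2\Big)^{p_d/2}\le g_\tau^{2/d}\sum_{\tau'}\beta_{\tau'}^{p_d}g_{\tau'}^{-2/d}.
\]
Together with \eqref{slow} and the case $j=d$ of \eqref{localdec}, this yields
\[
\int|U_\tau|^{p_d}g_\tau^{-2/d}\lesssim K^{2\eps}\sum_{\tau'}\int|U_{\tau'}|^{p_d}g_{\tau'}^{-2/d}.
\]
The lemma follows by iteration.
\end{proof}

\subsection{General bounds for the maximal function}
The time frequencies of $U$ are $O(N^\eps R^2)$. So $U$ is unchanged by convolution in $t$ with a kernel whose $L^{q'}$ norm is $\lea R^{2/q}$ for all $q\ge2$. Put
\[
X=\ell^nr^m/R^2=\ell^nr^{m+2}N^{-2}.
\]
Suppose that $U=a+b$ with arbitrary measurable $a,b$. Applying H\"older's inequality in $t$ and then in $z$, we get for each $k\ge1$
\begin{equation}\label{holder}
\mathcal M(f)\lea RX^{1/(m+2)}\|a\|_p+RX^{1/(k+2)}\|b\|_{p_k},\qquad RX^{1/(m+2)}=\ell^{n/(m+2)}N^{m/(m+2)}.
\end{equation}

\begin{lemma}\label{general}
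For all $n,m\ge1$ the following estimates hold.
\begin{enumerate}[(a)]
\item $\mathcal M(f)\lea R^{(d+1)/(d+2)}\|f\|_2$.
\item $\mathcal M(f)\lea\ell^{n/(m+2)}N^{m/(m+2)}\mu$.
\item If $\ell=1$, then $\mathcal M(f)\lea N^{m/(m+2)}\|f\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The same reproducing formula in $t$ gives, for each $z$,
\[
\sup_t|U|^2\lea\Big(R^2\int_\R|U|^{p_d}g^{-2/d}\,dt\Big)^{d/(d+2)}\Big(\sup_tg\Big)^{2/(d+2)}.
\]
Since $|c_\theta|\lesssim R$, the weight $g$ changes by at most a bounded factor in time $1/R$. Hence $\sup_tg\lesssim R\int_\R g\,dt$. Now integrate in $z$, and use H\"older's inequality, Lemma \ref{refined} and Lemma \ref{weights}(i).

(b) By \eqref{plane} we can iterate \eqref{globaldec} with $j=m$ down to side $w_0$. Thus $\|U\|_p^2\lea\sum_\sigma\|U_\sigma\|_p^2$. As $\|U_\sigma\|_p\lesssim\|U_\sigma\|_\infty+\|f_\sigma\|_2$, we get $\|U\|_p\lea\mu$. Apply \eqref{holder} with $b=0$.

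(c) When $\ell=1$, the same iteration continues down to side $w_1$. There $|U_\tau|^2\lea g_\tau$, so $\|U_\tau\|_p\lea\|f_\tau\|_2$. Hence $\|U\|_p\lea\|f\|_2$, and we apply \eqref{holder} again.
\end{proof}

\subsection{A bound for intersections}
The next lemma is the source of our gain. The factor $r^{-1}$ does not depend on the side of $\tau$, that is, on the number of times the packets wind around the torus relative to each other.

\begin{lemma}\label{overlap}
Let $\tau$ have side $w\ge r$, and let $\tau_0,\dots,\tau_{k+1}$ be transversal children of $\tau$. Then
\[
\int\prod_{i=0}^{k+1}g_{\tau_i}^{1/(k+1)}\lea r^{-1}\prod_{i=0}^{k+1}\|f_{\tau_i}\|_2^{2/(k+1)}.
\]
\end{lemma}

\begin{proof}
Let $c$ be the centre of $\tau$. Change variables to $z'=z+2tc$ and $t'=wt$, so that $dz\,dt=w^{-1}dz'\,dt'$. Apart from the factor $(1+|t|)^{-2}$, the weight $g_{\tau_i}$ becomes
\[
H_i(z',t')=\sum_{\theta\subset\tau_i}(|f_\theta|^2*W)(z'+t'v_\theta),\qquad v_\theta=2(c_\theta-c)/w=O(1).
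\]
The directions $(-v_\theta,1)$ satisfy the hypothesis of Theorem \ref{MK} with $J=k+2$ and $\upsilon\gtrsim_K1$.

Consider a slab $t_0'\le t'<t_0'+r$ in $M_r\times\R$. Tile a fundamental domain of it by cubes $Q'$ of side $r$. Each function $|f_\theta|^2*W$ varies by a bounded factor on unit balls. So on $Q'$ the function $H_i$ is bounded by a weighted sum of tubes of radius one, with total weight
\[
m_i(Q')\lesssim\int H_i(z',t_0')\,dz',
\]
where the integral is over the points of $\R^d$ within $O(r)$ of the base of $Q'$. These regions cover $M_r$ a bounded number of times, so $\sum_{Q'}m_i(Q')\lesssim\|f_{\tau_i}\|_2^2$. We apply Theorem \ref{MK} on each $Q'$. Since $(k+2)/(k+1)\ge1$, H\"older's inequality shows that the integral of $\prod_iH_i^{1/(k+1)}$ over the slab is
\[
\lea\sum_{Q'}\prod_im_i(Q')^{1/(k+1)}\lesssim\prod_i\|f_{\tau_i}\|_2^{2/(k+1)}.
\]
In the variable $t$ the slabs have length $r/w\le1$. Therefore the maxima of $(1+|t|)^{-2}$ on the slabs add up to $O(w/r)$. Multiplying by the Jacobian $w^{-1}$ gives the lemma.
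\end{proof}

\subsection{Splitting by amplitude}
In this subsection we assume \eqref{dim}. The expression $(m-2n)(m-2n+1)-n(m+n)$ is convex in $m$, and it is negative at $m=2n$ and at $m=4n-1$. So $m\ge4n$. Put
\[
k=\Big\lceil\frac{nd}{m-2n}\Big\rceil-1,\qquad q=p_k,\qquad\lambda=\ell^{-n/(m+2)},\qquad\alpha=\ell^{-nd/m},\qquad\gamma=\frac{km}{2d(m-k)}.
\]
We have $k\ge1$ because $nd>m-2n$, and $k\le m-2n$ by \eqref{dim}. In particular $p_d<p<q\le6$. Moreover, $km<ndm/(m-2n)\le2nd\le(m-k)d$. Thus
\begin{equation}\label{num1}
\gamma\le1/2,\qquad\gamma(q-p)=2/d,\qquad\alpha^{2/d}=\lambda^p=\ell^{-2n/m}.
\end{equation}
Also $nd/(k+1)\le m-2n$ and $2nk/(m-k)\le k\le m-2n$. These two inequalities say that
\begin{equation}\label{num2}
\max\{\alpha^{-1/(k+1)},\ \alpha^{-4\gamma/m}\}\le\ell^{1-2n/m}=\ell\lambda^p.
\end{equation}

\begin{lemma}[Splitting lemma]\label{key}
Assume \eqref{dim}. Then $U=a+b$, where $\|a\|_p\lea\lambda\mu$ and $\|b\|_q\lea\mu$.
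\end{lemma}

\begin{proof}
For $\tau$ of side at least $w_0$ and $u\ge0$, define
\[
\Psi_\tau(P,u)=\min\Big\{\lambda^{-p}u^p,\ \big(g_\tau(P)/\mu_\tau^2\big)^{-2/d}u^q\Big\}.
\]
By \eqref{num1}, the first entry is the smaller one exactly when $u>h_\tau(P)$, where
\[
h_\tau=\Big(\frac{g_\tau}{\alpha\mu_\tau^2}\Big)^\gamma.
\]
The function $\Psi_\tau$ increases with $u$. Dropping $P$ from the notation, we have
\begin{equation}\label{orlicz}
\Psi_\tau(u_1+u_2+u_3)\le3^q\sum_i\Psi_\tau(u_i),\qquad\Psi_\tau(u/C)\le C^{-p}\Psi_\tau(u)\quad(C\ge1).
\end{equation}
We say that $D\ge1$ is \emph{admissible} for $\tau$ if
\[
\int\Psi_\tau\Big(P,\frac{|U_\tau(P)|}{D\mu_\tau}\Big)\,dP\le1.
\]
For a cube $\sigma$ of side $w_0$, Lemma \ref{refined} gives
\[
\int|U_\sigma|^qg_\sigma^{-2/d}\lea\|U_\sigma\|_\infty^{q-p_d}\|f_\sigma\|_2^2\le\mu_\sigma^{q-4/d}.
\]
So some $D_0\lea1$ is admissible for every $\sigma$.

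\begin{claim*}
Let $\tau$ have side larger than $w_0$, and let $D$ be admissible for all its children. Then $C_1K^\eps D+C_2D^{1-2/p}$ is admissible for $\tau$, where $C_1\lesssim1$ and $C_2\lea1$ do not depend on $\tau$ or $D$.
\end{claim*}

Suppose that the claim is known. Enlarge $D_0$ so that $D_0^{2/p}\ge C_2$; we still have $D_0\lea1$. Each generation then multiplies the admissible constant by at most $C_1K^\eps+1$. So some $D\lea1$ is admissible for $\tau_*$. Let $a$ be the restriction of $U$ to $\{|U|>D\mu h_{\tau_*}\}$, and let $b=U-a$. Then $\|a\|_p\le D\lambda\mu$. Since $g\lesssim\mu^2$, we also have $\|b\|_q\lesssim D\mu$. This is the lemma.

It remains to prove the claim. By homogeneity we may assume that $\mu_\tau=1$. Then $\sum_{\tau'}\mu_{\tau'}^2=1$, where $\tau'$ runs over the children of $\tau$.

\medskip\noindent\emph{Step 1: high and low parts.} Let $E_{\tau'}=\{|U_{\tau'}|>D\mu_{\tau'}h_{\tau'}\}$ and put
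\[
A_{\tau'}=(1_{E_{\tau'}}U_{\tau'})*\varphi_{\tau'},\qquad B_{\tau'}=\big((1-1_{E_{\tau'}})U_{\tau'}\big)*\varphi_{\tau'}.
\]
Both functions are bounded and have spectrum in $\Theta_{\tau'}$, and their sum is $U_{\tau'}$. Admissibility, Jensen's inequality and \eqref{slow} give
\begin{equation}\label{AB}
\|A_{\tau'}\|_p\lesssim D\lambda\mu_{\tau'},\qquad\int|B_{\tau'}|^qg_{\tau'}^{-2/d}\lesssim D^q\mu_{\tau'}^{q-4/d},\qquad|B_{\tau'}|\lesssim D(g_{\tau'}/\alpha)^\gamma.
\end{equation}
For the last bound we used $\mu_{\tau'}^{1-2\gamma}\le1$. Write $A=\sum A_{\tau'}$ and $B=\sum B_{\tau'}$. By \eqref{plane} and the case $j=m$ of \eqref{globaldec},
\[
\|A\|_p\lesssim K^\eps D\lambda.\tag{I}
\]

Next put $\beta_{\tau'}=(|B_{\tau'}|^q*\omega_\tau)^{1/q}$. A child is \emph{significant} at $P$ if $\beta_{\tau'}(P)\ge K^{-d}\max_{\tau''}\beta_{\tau''}(P)$. Let $Y$ be the set of points at which there are $k+2$ transversal significant children. We split $B=B^{\rm br}+B^{\rm na}$, where
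\[
B^{\rm br}=B\cdot(1_Y*\iota_\tau),\qquad B^{\rm na}=B\cdot(1_{Y^c}*\iota_\tau).
\]

\medskip\noindent\emph{Step 2: the narrow part.} At a point outside $Y$, Lemma \ref{alt} allows us to apply \eqref{localdec} with $j=k$ to the significant children. The values $\beta_{\tau'}$ of the other children add up to at most $\max\beta_{\tau'}$. Hence $(|B|^q*\omega_\tau)^{2/q}\lesssim K^\eps\sum\beta_{\tau'}^2$ outside $Y$. The weight $g_\tau$ varies by a bounded factor on each translate of the support of $\iota_\tau$. Therefore
\[
\int|B^{\rm na}|^qg_\tau^{-2/d}\lesssim\int_{Y^c}(|B|^q*\omega_\tau)g_\tau^{-2/d}\lesssim K^{q\eps}\int\Big(\sum_{\tau'}\beta_{\tau'}^2\Big)^{q/2}g_\tau^{-2/d}.
\]
Let $\kappa=q/2-2/d$, so that $\kappa>1$. By H\"older's inequality the last integrand is at most
\[
\Big(\sum_{\tau'}\big(\beta_{\tau'}^qg_{\tau'}^{-2/d}\big)^{1/\kappa}\Big)^\kappa.
\]
From \eqref{slow} and \eqref{AB} we have $\int\beta_{\tau'}^qg_{\tau'}^{-2/d}\lesssim D^q\mu_{\tau'}^{2\kappa}$. Minkowski's inequality in $L^\kappa$ now gives
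\[
\int|B^{\rm na}|^qg_\tau^{-2/d}\lesssim(K^\eps D)^q.\tag{II}
\]

\medskip\noindent\emph{Step 3: the broad part.} At a point of $Y$, with significant transversal children $\tau_0,\dots,\tau_{k+1}$, we have
\[
(|B|^p*\iota_\tau)^{1/p}\lesssim\sum_{\tau'}\beta_{\tau'}\le K^{2d}\min_i\beta_{\tau_i}.
\]
Also $\|B^{\rm br}\|_p^p\le\int_Y|B|^p*\iota_\tau$, and there are only $O_K(1)$ tuples. So it is enough to estimate $\int\min_i\beta_{\tau_i}^p$ for one transversal tuple. Put
\[
v_i=|U_{\tau_i}|^2*\widetilde\omega_\tau,\qquad v=\min_iv_i,\qquad G=\min_ig_{\tau_i}.
\]
By the Cauchy--Schwarz inequality, $|B_{\tau_i}|^2\lesssim|U_{\tau_i}|^2*|\varphi_{\tau_i}|\lesssim_Kv_i$. Since $v_i(P+P')\le\rho_\tau(P')^{10d}v_i(P)$ and $q\le6$, it follows that $\beta_{\tau_i}^2\lesssim_Kv_i$. As $\gamma q\le3$, the last bound in \eqref{AB} gives $\beta_{\tau_i}\lesssim D(g_{\tau_i}/\alpha)^\gamma$. Hence
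\begin{equation}\label{cap}
\min_i\beta_{\tau_i}^2\lesssim_K\min\big\{v,\ D^2(G/\alpha)^{2\gamma}\big\}.
\end{equation}

We need two integrals of $v$. First, Jensen's inequality, \eqref{slow} and Lemma \ref{refined} give
\begin{equation}\label{int1}
\int v^{p_d/2}G^{-2/d}\le\sum_i\int v_i^{p_d/2}g_{\tau_i}^{-2/d}\lesssim\sum_i\int|U_{\tau_i}|^{p_d}g_{\tau_i}^{-2/d}\lea1.
\end{equation}
Second, let $G_i=G^{(k+2)/(k+1)}/g_{\tau_i}$. This function is $\tau$-slow, and it varies by a bounded factor when $z$ moves by at most one. At every point $G^{1/(k+1)}=G_i$ for some $i$. So \eqref{slow}, Lemma \ref{weights}(iii) and Lemma \ref{overlap} give
\begin{equation}\label{int2}
\int vG^{1/(k+1)}\le\sum_i\int v_iG_i\lesssim\sum_i\int|U_{\tau_i}|^2G_i\lesssim\sum_i\int g_{\tau_i}G_i\lesssim\int\prod_ig_{\tau_i}^{1/(k+1)}\lea\frac1r.
\end{equation}

On $\{G\le\alpha\}$ the right side of \eqref{cap} is at most $\min\{v,D^2\}$. By \eqref{int1} and \eqref{num1},
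\[
\int_{G\le\alpha}\min_i\beta_{\tau_i}^p\lesssim_KD^{p-p_d}\alpha^{2/d}\int v^{p_d/2}G^{-2/d}\lea D^{p-2}\lambda^p.
\]
On the remaining set we have $\alpha<G\lesssim1$. The ratio $(G/\alpha)^{4\gamma/m}/G^{1/(k+1)}$ is monotone in $G$. Checking the two ends of this range with \eqref{num2}, we find that the ratio is $\lesssim\ell\lambda^p$. Recall that $p/2=1+2/m$. Then \eqref{cap} and \eqref{int2} give
\[
\int_{G>\alpha}\min_i\beta_{\tau_i}^p\lesssim_KD^{p-2}\int_{G>\alpha}v\,(G/\alpha)^{4\gamma/m}\lea D^{p-2}\lambda^p\,\frac\ell r.
\]
Since $\ell\le N^\eps r$, we have proved that
\[
\|B^{\rm br}\|_p\lea D^{1-2/p}\lambda.\tag{III}
\]

Finally, $U_\tau=A+B^{\rm na}+B^{\rm br}$. We use the first entry of $\Psi_\tau$ for $A$ and $B^{\rm br}$, and the second entry for $B^{\rm na}$. The claim follows from (I), (II), (III) and \eqref{orlicz}.
\end{proof}

\begin{corollary}\label{sharp}
Assume \eqref{dim}. Then $\mathcal M(f)\lea N^{m/(m+2)}\mu$.
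\end{corollary}

\begin{proof}
The inequality $R^{(d+1)/(d+2)}\le N^{m/(m+2)}$ is equivalent to
\[
r^{m+2}\ge N^{1+(n+1)/(d+1)}.
\]
Since $m\ge4n$, we have $(n+1)/(d+1)\le1/3$. So Lemma \ref{general}(a) is sufficient when $r^{m+2}\ge N^{4/3}$.

Suppose now that $r^{m+2}<N^{4/3}$. Insert the decomposition of Lemma \ref{key} into \eqref{holder}. The first term is $\lea RX^{1/(m+2)}\lambda\mu=N^{m/(m+2)}\mu$. The second term obeys the same bound if $X^{1/(k+2)}\lea\lambda X^{1/(m+2)}$. This condition is equivalent to $X\ell^{n(k+2)/(m-k)}\lea1$. Using $m-k\ge2n$ and $\ell\le N^\eps r$, we do have
\[
X\ell^{n(k+2)/(m-k)}=\big(r\ell^{n/(m-k)}\big)^{m+2}N^{-2}\lea r^{3(m+2)/2}N^{-2}\le1.\qedhere
\]
\end{proof}

\subsection{A lemma for separated time intervals}
Packets with frequencies in the same cube $\sigma$ wind around the torus only $\lea1$ times relative to each other. Consequently they disperse between two separated time intervals, much as they would in $\R^d$. This is what disposes of the sup norms in $\mu$.

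Let $\chi$ be a fixed smooth real function on $\R^n$, supported in $|\xi|\le2$, with $|\chi|\le1$. Let $\Pi$ be the multiplier $\chi(\xi/\ell)1_{[-R,R]^m}(\eta)$ on $L^2(M_r)$.

\begin{lemma}\label{two}
Let $I_1,I_2\subset[0,4]$ be unit intervals with $\dist(I_1,I_2)\ge1$. Suppose that $f_1,f_2\in L^2(M_r)$ satisfy
\[
|\langle f,f_i\rangle|\le\Gamma\,\mu_{I_i}(\Pi f)\quad\text{for all }f\in L^2(M_r),\quad i=1,2.
\]
Then $|\langle f_1,f_2\rangle|\lea\Gamma^2+\Gamma(\|f_1\|_2+\|f_2\|_2)$.
\end{lemma}

\begin{proof}
The quantity $\mu_{I_i}(\Pi f)$ is the norm of
\[
\Big(\big(\psi_{I_i}(t)S(t)(\Pi f)_\sigma\big)_\sigma,\ \Pi f\Big)
\]
in the $\ell^2$ sum of finitely many copies of $C_0(M_r\times\R)$ and one copy of $L^2(M_r)$. By the Hahn--Banach and Riesz representation theorems we can write $f_i=F_i+e_i$, where $\|e_i\|_2\le\Gamma$ and
\[
\langle f,F_i\rangle=\sum_\sigma\int\psi_{I_i}(t)S(t)(\Pi f)_\sigma(z)\,d\nu_{i,\sigma}(z,t),\qquad\sum_\sigma\|\nu_{i,\sigma}\|^2\le\Gamma^2.
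\]
Here the $\nu_{i,\sigma}$ are complex measures and $\|\cdot\|$ is the total variation. The terms from different cubes are orthogonal, so
\[
|\langle F_1,F_2\rangle|\le\Gamma^2\sup_{\sigma,z,t,t'}|\psi_{I_1}(t)\psi_{I_2}(t')\mathcal K_\sigma(z,t-t')|,
\]
where $\mathcal K_\sigma(\cdot,t)$ is the convolution kernel on $M_r$ of $f\mapsto S(t)(\Pi^2f)_\sigma$.

The projection of $\sigma$ to $\R^n$ contains the support of $\chi(\cdot/\ell)$. Thus $\mathcal K_\sigma$ is the product of $\int\chi(\xi/\ell)^2e(x\cdot\xi+t|\xi|^2)\,d\xi$ and of $m$ sums as in \eqref{vdc}, with $w=w_0\lea r$. The integral is $O(|t|^{-n/2})$ by the Euclidean dispersive estimate. Hence
\[
|\mathcal K_\sigma(z,t)|\lea|t|^{m/2}\quad\text{for }|t|\ge1/3.
\]
For all $t$ we have the trivial bound $|\mathcal K_\sigma|\lesssim N^d$. If $|t-t'|<1/3$, then $\dist(t,I_1)\ge1/3$ or $\dist(t',I_2)\ge1/3$. So \eqref{psi} gives $|\langle F_1,F_2\rangle|\lea\Gamma^2$. To finish, write
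\[
\langle f_1,f_2\rangle=\langle F_1,F_2\rangle+\langle e_1,f_2\rangle+\langle f_1-e_1,e_2\rangle.\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}\label{final}
Both theorems follow from one reduction.

\begin{lemma}\label{reduction}
Let $s_0\ge m/(m+2)$. Suppose that for all small $\eps$ we have $\mathcal M(f)\lea N^{s_0}\mu_I(f)$, uniformly in $I,Q,f$ and in the parameters \eqref{param}. Then \eqref{max} holds for every $s>s_0$.
\end{lemma}

\begin{proof}
We return to $M=M_1$. Let $1\le L\le N$ be powers of two. Let $\Pi$ now be the multiplier $\chi(\xi/L)1_{[-N,N]^m}(\eta)$, where $\chi$ is as above and vanishes near the origin if $L>1$. For a measurable function $t:\mathbb B\times\T^m\to[0,1)$, define
\[
T:L^2(M)\to L^2(\mathbb B\times\T^m),\qquad Tf(z)=\big(S(t(z))\Pi f\big)(z).
\]
This operator is bounded, by Bernstein's inequality. It is enough to prove that $\|T\|\lea N^{s_0}$ for large $N$, uniformly in $L$ and $t(\cdot)$. Indeed, \eqref{max} then follows by dyadic decompositions in $\zeta$ and in $\xi$, and a translation in time.

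Use the Whitney decomposition of $[0,1)^2$ about the diagonal, stopped at length $L^{-2}$. It partitions $[0,1)^2$ into squares $J_1\times J_2$, where $J_1,J_2$ are dyadic intervals of a common length $\delta\in[L^{-2},1]$. Each square is of one of two types:
\[
\text{(far)}\quad\delta\le\dist(J_1,J_2)\le2\delta,\qquad\qquad\text{(near)}\quad\delta=L^{-2},\ \dist(J_1,J_2)=0.
\]
For each $\delta$, tile $\R^n$ by cubes of side $L\delta$. For such a cube $Q$, let $T_{J,Q}f$ be the restriction of $Tf$ to $\{z:x\in Q,\ t(z)\in J\}$. Then $TT^*$ is the sum of the blocks $T_{J_1,Q_1}T_{J_2,Q_2}^*$.

The kernel of $TT^*$ at $(z,z')$ has modulus
\[
\lesssim N^mL^n\Big|\int\chi(\xi)^2e\big(L(x-x')\cdot\xi+L^2(t(z)-t(z'))|\xi|^2\big)\,d\xi\Big|.
\]
If $\dist(Q_1,Q_2)>N^\eps L\delta$, then the linear term dominates the gradient of the phase. If $\delta>N^\eps/L$, then $L>1$, the square is far, and the quadratic term dominates because $|x-x'|\le2$. In both cases the gradient is $\gtrsim N^\eps$, and repeated integration by parts makes the kernel $O(1)$. Different blocks have kernels with disjoint supports. So all these blocks together contribute $O(1)$ to $\|TT^*\|$.

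For each of the $O(\log N)$ values of $\delta$, the remaining blocks form a matrix with $\lea1$ nonzero entries in each row and column. Hence
\begin{equation}\label{blocks}
\|T\|^2\lea1+\max\|T_{J_1,Q_1}T_{J_2,Q_2}^*\|,
\end{equation}
where the maximum is over the blocks with $L^{-2}\le\delta\le\min\{1,N^\eps/L\}$.

Fix such a block. Put $r=\delta^{-1/2}$, $\ell=L/r$ and $R=N/r$. Then \eqref{param} holds, since $r\le L\le N$ and $\ell/r=L\delta$. Dilate space by $r$ and time by $r^2$, and translate time. This does not change the operator norms. It turns $M$ into $M_r$, the cubes $Q_i$ into cubes of side $\ell$, and the intervals $J_i$ into unit intervals $I_i\subset[0,4]$. The multiplier $\Pi$ becomes the one in Lemma \ref{two}.

If the block is near, then $\ell=1$. Lemma \ref{general}(c) gives $\|T_{J_i,Q_i}\|\lea N^{s_0}$, so the block has norm $\lea N^{2s_0}$.

If the block is far, take unit vectors $h_1,h_2$ and put $f_i=T_{J_i,Q_i}^*h_i$. Then $\|f_i\|_2\le\|T\|$. By our hypothesis, for every $f$,
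\[
|\langle f,f_i\rangle|\le\|T_{J_i,Q_i}f\|_2\lea N^{s_0}\mu_{I_i}(\Pi f).
\]
Lemma \ref{two} now shows that the block has norm $\lea N^{2s_0}+N^{s_0}\|T\|$.

Inserting these bounds into \eqref{blocks}, we get $\|T\|^2\lea N^{2s_0}+N^{s_0}\|T\|$. Therefore $\|T\|\lea N^{s_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
Corollary \ref{sharp} and Lemma \ref{reduction} give \eqref{max} for all $s>m/(m+2)$.

Now let $0\le s<m/(m+2)$. By \cite{CGZ,FT} there is $f_0\in H^s(\T^m)$ for which convergence fails on a set of positive measure. Put $f(x,y)=e^{-|x|^2}f_0(y)$, so that $f\in H^s(M)$. Then $e^{it\Delta}f$ is the product of the evolutions of the two factors. The first factor converges everywhere to a nonzero limit. So \eqref{conv} fails for $f$, and $s_c(M)=m/(m+2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Put
\[
s_0=\frac{d(d+1)}{(d+1)(d+2)+n},\qquad\vartheta=\frac{d+n+2}{(d+1)(d+2)+n}.
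\]
A direct calculation gives
\[
s_0=(1-\vartheta)\frac{d+1}{d+2}=\frac{m+n\vartheta}{m+2}.
\]
In particular, $s_0\ge m/(m+2)$. If $r\ge N^\vartheta$, then Lemma \ref{general}(a) gives $\mathcal M(f)\lea N^{s_0}\mu$. If $r<N^\vartheta$, then $\ell\lea N^\vartheta$, and Lemma \ref{general}(b) gives the same bound. The theorem follows from Lemma \ref{reduction}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCT} J. Bennett, A. Carbery and T. Tao, \emph{On the multilinear restriction and Kakeya conjectures}, Acta Math. \textbf{196}, (2006), 261--302.

\bibitem{BC} D. G. Bhimani and S. R. Choudhary, \emph{Pointwise convergence for single-particle Schr\"odinger equation and Schr\"odinger equation with infinitely many particles on the torus and waveguide manifolds}, arXiv:2609.15363.

\bibitem{Bourgain} J. Bourgain, \emph{A note on the Schr\"odinger maximal function}, J. Anal. Math. \textbf{130}, (2016), 393--396.

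\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $\ell^2$ decoupling conjecture}, Ann. of Math. \textbf{182}, (2015), 351--389.

\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21}, (2011), 1239--1295.

\bibitem{CIW} A. Carbery, M. Iliopoulou and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. \textbf{40}, (2024), 1387--1418.

\bibitem{CV} A. Carbery and S. I. Valdimarsson, \emph{The endpoint multilinear Kakeya theorem via the Borsuk--Ulam theorem}, J. Funct. Anal. \textbf{264}, (2013), 1643--1663.

\bibitem{Carleson} L. Carleson, \emph{Some analytic problems related to statistical mechanics}, in Euclidean harmonic analysis, Lecture Notes in Math. \textbf{779}, Springer, (1980), 5--45.

\bibitem{CGZ} X. Cen, X. Gao and J. Zhang, \emph{A sharp regularity threshold for Schr\"odinger maximal estimates on standard tori}, arXiv:2609.29047.

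\bibitem{CLS} E. Compaan, R. Luc\`a and G. Staffilani, \emph{Pointwise convergence of the Schr\"odinger flow}, Int. Math. Res. Not., (2021), no.~1, 596--647.

\bibitem{DK} B. Dahlberg and C. Kenig, \emph{A note on the almost everywhere behavior of solutions to the Schr\"odinger equation}, in Harmonic analysis, Lecture Notes in Math. \textbf{908}, Springer, (1982), 205--209.

\bibitem{DGL} X. Du, L. Guth and X. Li, \emph{A sharp Schr\"odinger maximal estimate in $\R^2$}, Ann. of Math. \textbf{186}, (2017), 607--640.

\bibitem{DZ} X. Du and R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. \textbf{189}, (2019), 837--861.

\bibitem{FT} I. Gottlieb Fenves and J. Tan, \emph{Sharp lower bounds for the periodic maximal Schr\"odinger operator in higher dimensions}, arXiv:2609.32090.

\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's method of exponential sums}, Cambridge University Press, (1991).

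\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. \textbf{219}, (2020), 779--830.

\bibitem{GMW} L. Guth, D. Maldague and H. Wang, \emph{Improved decoupling for the parabola}, J. Eur. Math. Soc. \textbf{26}, (2024), 875--917.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120}, (1998), 955--980.

\bibitem{Lee} S. Lee, \emph{On pointwise convergence of the solutions to Schr\"odinger equations in $\R^2$}, Int. Math. Res. Not., (2006), Art. ID 32597.

\bibitem{MT} R. Manna and S. Tiwari, \emph{Pointwise convergence and wave packet decomposition for the Schr\"odinger equation on waveguides and the torus}, arXiv:2612.50009.

\bibitem{MV} A. Moyua and L. Vega, \emph{Bounds for the maximal function associated to periodic solutions of one-dimensional dispersive equations}, Bull. Lond. Math. Soc. \textbf{40}, (2008), 117--128.

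\bibitem{WZ} X. Wang and C. Zhang, \emph{Pointwise convergence of solutions to the Schr\"odinger equation on manifolds}, Canad. J. Math. \textbf{71}, (2019), 983--995.

\bibitem{End} \emph{Endpoint pointwise convergence for the Schr\"odinger equation on standard tori}, preprint, arXiv:2612.29103.

\bibitem{Prod} \emph{The pointwise and probabilistic convergence problems related to the Schr\"odinger operator on product spaces and the torus}, preprint, arXiv:2612.23058.

\end{thebibliography}
\end{document}
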